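# The Fredholm property for groupoids is local on $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Côme proved that, for second countable groupoids acting on $L^2$, the Fredholm property can be checked on open reductions. We prove a locality theorem on $L^p$ for every $1<p<\infty$, with no countability assumption. At $p=2$ it contains Côme's theorem. We deduce $L^p$ Fredholm criteria for groupoids that locally have amenable boundary or are locally given by actions of exact groups, and we show that exactness cannot be weakened. On $L^1$ the criterion holds for every Hausdorff groupoid.

## 1. Introduction

### Setting

Throughout, $G\rightrightarrows X$ is a locally compact, locally Hausdorff groupoid with Hausdorff unit space and open domain and range maps $d,r$. It carries a continuous right Haar system $(\lambda_x)$ on the fibres $G_x=d^{-1}(x)$, and $\lambda^x$ is the image of $\lambda_x$ under inversion. No countability is assumed. "Compact" does not include "Hausdorff", and $C_c(G)$ is the span of the spaces $C_c(O)$ with $O\subset G$ open and Hausdorff. We write $G|_U=d^{-1}(U)\cap r^{-1}(U)$ and $G\cdot U=r(d^{-1}(U))$.

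As in [C], we assume that there is an open dense orbit $V$ for which $(r,d)$ identifies $G|_V$ with the pair groupoid $V\times V$. Put $F=X\setminus V$.

The regular representation on $L^p(G_x)$ is
$$(\pi_x(f)\zeta)(g)=\int f(gh^{-1})\zeta(h)\,d\lambda_x(h).$$
By Schur's test its norm is at most $\|f\|_I=\sup_y\max(\int|f|\,d\lambda_y,\int|f|\,d\lambda^y)$. Points of one orbit give isometrically equivalent representations. The orbit $V$ gives the representation $\pi_0$ on $L^p(V,\mu)$, where $\mu=r_*\lambda_x$ for any $x\in V$.

Let $A_p(G)$ be the completion of $C_c(G)$ in the norm $\sup_x\|\pi_x(f)\|$, so that $A_2(G)=C_r^*(G)$. The *Fredholm criterion on $L^p$* is the following statement.

> **(C$_p$)** For all $a\in A_p(G)$, the operator $1+\pi_0(a)$ is Fredholm if and only if $1+\pi_x(a)$ is invertible for every $x\in F$.

No uniform bound on the inverses is required. Following [CNQ, C], $G$ is *Fredholm* if $\pi_0$ is injective on $A_2(G)$ and (C$_2$) holds.

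### Previous results

Côme [C] proved that if $G$ is second countable and the saturations of open sets $U_i$ cover $X$, then $G$ is Fredholm if and only if every $G|_{U_i}$ is. He deduced that groupoids locally given by actions of amenable groups are Fredholm.

Second countable Hausdorff groupoids with amenable boundary are Fredholm [CNQ, C]. The underlying invertibility theorem is due to Exel [Ex] and Nistor–Prudhon [NP], and Austin and Zhang [AZ] extended it to σ-compact groupoids. These results use $C^*$-algebra theory, and the introduction of [AZ] leaves the case $p\ne2$ open.

For $p\neq2$, criteria of this kind are known on $\mathbb Z^n$ (Lindner–Seidel [LS]) and on discrete metric spaces with property A (Špakula–Willett [SW], and Zhang [Z] for the extreme exponents). They are also known on certain homogeneous metric measure spaces (Hagger–Seifert [HS]). Recent work on $L^p$ groupoid algebras treats Morita equivalence for étale groupoids [CDW] and ideals for coarse groupoids [CD]. I know of no earlier locality theorem for $p\ne2$, and no $L^p$ criterion for general non-étale groupoids.

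### New results

Let $1<p<\infty$, with conjugate exponent $p'$. Put $H_x=L^p(G_x;\ell^p)$ and $H_0=L^p(V;\ell^p)$. Let $M_\infty(C_c(G))$ be the algebra of $\mathbb N\times\mathbb N$ matrices over $C_c(G)$ with finitely many nonzero entries. Let $\mathbb A_p(G)$ be its completion for the supremum of the operator norms on the spaces $H_x$. It contains $A_p(G)$ as a corner.

We formulate the Fredholm property through a priori estimates. For bounded operators $S,T$, write $S\preceq T$ if for every $\varepsilon>0$ there is $M$ such that
$$\|S\zeta\|\le M\|T\zeta\|+\varepsilon\|\zeta\| \tag{1}$$
for all $\zeta$. For $S,T\in\mathbb A_p(G)$, write

- $S\preceq_xT$ if $\pi_x(S)\preceq\pi_x(T)$;
- $S\preceq_{\rm ess}T$ if for every $\varepsilon>0$ there are $M$ and a compact $K\subset V$ such that (1) holds in $H_0$ for all $\zeta$ vanishing on $K$.

**Definition.** $G$ is *$p$-Fredholm* if, for all $S,T\in\mathbb A_p(G)$,
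$$S\preceq_{\rm ess}T\iff S\preceq_xT\ \text{ for every }x\in F. \tag{2}$$
The constants on the right may depend on $x$.

**Theorem A (locality).** *Let $1<p<\infty$, and let $U_i$ be nonempty open sets whose saturations cover $X$. Then $G$ is $p$-Fredholm if and only if every $G|_{U_i}$ is $p$-Fredholm.*

**Theorem B.**
1. *$G$ is $2$-Fredholm if and only if it is Fredholm.*
2. *Let $G$ be $p$-Fredholm. Then $\pi_0$ is injective on $\mathbb A_p(G)$. For $a,w\in\mathbb A_p(G)$, the operator $\zeta\mapsto(\zeta+a\zeta,w\zeta)$ is upper semi-Fredholm on $H_0$ if and only if it is bounded below on $H_x$ for every $x\in F$.*
3. *If $G$ is $p$-Fredholm and $p'$-Fredholm, then* (C$_p$) *holds.*

Thus Côme's theorem is the second countable, $p=2$ case of Theorem A. For $p\ne2$, I do not know whether (C$_p$) alone implies the $p$-Fredholm property.

We call a locally compact group *exact* if it acts amenably on a compact space; see [BCL] for the equivalence with the usual definition for second countable groups. Examples include amenable groups, connected Lie groups, countable linear groups and hyperbolic groups.

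**Theorem C.** *Suppose that every point of $F$ has an open neighbourhood $U$ such that $G|_U$ is Hausdorff and one of the following holds:*

*(i) $G|_{U\cap F}$ is topologically amenable;*

*(ii) $G|_U$ is isomorphic to an open reduction of an action groupoid $\Gamma\ltimes Y$, with $\Gamma$ exact and $Y$ locally compact Hausdorff.*

*Then $G$ is $p$-Fredholm and satisfies* (C$_p$) *for every $1<p<\infty$.*

*Conversely, every finitely generated non-exact group $\Gamma$ has a metrizable equivariant compactification $X$ such that $\Gamma\ltimes X$ violates* (C$_p$) *for every $1<p<\infty$.*

**Theorem D.** *If $G$ is Hausdorff, then* (C$_1$) *holds.*

Theorem D needs no amenability or exactness. For scalar band-dominated operators on $\ell^1$, it removes property A from the criterion of [Z]. Section 7 applies Theorem C to elliptic operators on $L^p$ Sobolev spaces.

## 2. Preliminaries

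Until Section 6 we fix $1<p<\infty$, write $\mathbb A=\mathbb A_p(G)$, and often omit the symbols $\pi_x$. The transpose $f^t_{jk}(g)=f_{kj}(g^{-1})$ extends to an isometry $\mathbb A_p(G)\to\mathbb A_{p'}(G)$, and $\pi_x(a^t)$ is the Banach adjoint of $\pi_x(a)$.

Fix injections $\mathbb N\to\mathbb N$, indexed by $k\ge1$, with disjoint ranges. They give isometries $v_k$ and contractions $v_k'$ of $\ell^p$ with $v_k'v_l=\delta_{kl}1$. Multiplying a matrix by them only relabels or deletes rows or columns.

For $a\in\mathbb A$ and compact $K\subset V$, the operators $1_K\pi_0(a)$ and $\pi_0(a)1_K$ are compact. Indeed, for $f\in C_c(G)$ and $\varphi\in C_c(V)$, the kernels $(\varphi\circ r)f$ and $(\varphi\circ d)f$ lie in $C_c(V\times V)$. Since $p'<\infty$, every compact operator $R$ on $H_0$ satisfies $\lim_K\|R1_{V\setminus K}\|=0$. Hence
$$\|\pi_0(a)\|_{\rm ess}=\lim_K\|\pi_0(a)1_{V\setminus K}\|. \tag{3}$$

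Consider the directed set of pairs $(K,n)$, with $K\subset V$ compact and $n\in\mathbb N$. Fix an ultrafilter containing its tails. Let $E_x$ be the ultrapower of $H_x$. Let $E_{\rm ess}$ be the closed subspace of the ultrapower of $H_0$ annihilated by every $1_K$.

Compact operators vanish on $E_{\rm ess}$. In particular $1_K\pi_0(a)$ does, so $E_{\rm ess}$ is an $\mathbb A$-module. By (3), the norm of $a$ on it is $\|\pi_0(a)\|_{\rm ess}$. All these modules are uniformly convex, hence reflexive.

**Lemma 1.** *For $\bullet\in X\cup\{{\rm ess}\}$, the following are equivalent: $S\preceq_\bullet T$; $S\preceq T$ on $E_\bullet$; $\ker T\subset\ker S$ on $E_\bullet$.*

*Proof.* Each condition clearly implies the next. Suppose that the first fails for some $\varepsilon$. Choose unit vectors $\xi_{K,n}$, vanishing on $K$ if $\bullet={\rm ess}$, with $\|S\xi_{K,n}\|>n\|T\xi_{K,n}\|+\varepsilon$. Their class lies in $\ker T\setminus\ker S$. ∎

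For nonempty open $U\subset X$, let $\mathbb A_U$ be the closure of $M_\infty(C_c(G|_U))$ in $\mathbb A$.

**Lemma 2.** *$G|_U$ is $p$-Fredholm if and only if (2), computed in $G$, holds for all $S,T\in\mathbb A_U$.*

*Proof.* Restrict $\pi_x$ to $M_\infty(C_c(G|_U))$. If $x\in U$, we get the direct sum of the regular representation of $G|_U$ at $x$ and a zero representation. If $x\in G\cdot U$, we get a representation equivalent to one of these. Otherwise we get zero. So $\mathbb A_U=\mathbb A_p(G|_U)$ isometrically, and the right side of (2) means the same for both groupoids.

The left side for $G|_U$ clearly implies the left side for $G$. Conversely, suppose the estimate holds for $G$ with data $\varepsilon,M,K$. Choose a compact $C\subset U$ with $\|S1_{X\setminus C}\|+M\|T1_{X\setminus C}\|\le\varepsilon$ on $H_0$. If $\xi$ vanishes on the compact set $K\cap C\subset V\cap U$, the estimate for $1_C\xi$ gives $\|S\xi\|\le M\|T\xi\|+2\varepsilon\|\xi\|$. ∎

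## 3. Proof of Theorem A

Let $U$ be open and $W=G\cdot U$. Let $\mathbb I,\mathbb P,\mathbb Q$ be the closures in $\mathbb A$ of the finite matrices over $C_c(G|_W)$, $C_c(d^{-1}U)$ and $C_c(r^{-1}U)$, respectively. Then $\mathbb I$ is a two-sided ideal containing the left ideal $\mathbb P$ and the right ideal $\mathbb Q$, and $\mathbb Q\mathbb P\subset\mathbb A_U$.

The next construction adapts the approximate units of Muhly–Renault–Williams [MRW]; see [CDW] for an étale $L^p$ version. We add weights that make both factors contractive on $L^p$.

**Lemma 3.** *The ideal $\mathbb I$ has a two-sided approximate unit $u_\alpha=b_\alpha q_\alpha$ with $b_\alpha\in\mathbb P$, $q_\alpha\in\mathbb Q$ and $\|b_\alpha\|,\|q_\alpha\|\le1$.*

*Proof.* Fix a finite set $\mathcal F$ of functions, closed under transposition, such that each $f\in\mathcal F$ belongs to $C_c(O_f)$ for a Hausdorff open set $O_f\subset G|_W$. Let $K_f$ be its support in $O_f$, and put $C=\bigcup_f r(K_f)$.

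As $C\subset r(d^{-1}U)$ is compact, there is a finite sum $c$ of nonnegative bump functions on Hausdorff open subsets of $d^{-1}U$ such that $\chi(y)=\int c\,d\lambda^y$ is positive on $C$. Divide $c$ by $\max(\chi,\min_C\chi)\circ r$. We may then assume that $\chi\le1$ everywhere and $\chi=1$ on $C$. Let $c$ vanish outside the compact set $K_0$.

Let $\varepsilon>0$. There is a symmetric open neighbourhood $\mathcal N$ of $X$ in $G$ such that
$$|f(kg)-f(g)|\le\varepsilon\qquad(f\in\mathcal F,\ k\in\mathcal N,\ d(k)=r(g)). \tag{4}$$
Indeed, the composable pairs $(k,g)\in G\times K_f$ with $kg\notin O_f$ or $|f(kg)-f(g)|\ge\varepsilon$ form a closed set. Its projection to $G$ is closed, because $K_f$ is compact, and misses $X$. Remove these projections and their inverses from $G$. Then (4) holds if $g$ or $kg$ lies in $K_f$, and otherwise both terms vanish.

Using partitions of unity, write $c$ as a finite sum $\sum_j\phi_j$, where $0\le\phi_j\in C_c(O_j)$, the set $O_j\subset d^{-1}U$ is open and Hausdorff, and $O_jO_j^{-1}\subset\mathcal N$. For $\delta>0$ put
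$$m_j(y)=\int\phi_j\,d\lambda_y,\qquad n_j=m_j+\delta,$$
$$b_j(k)=\phi_j(k)\,n_j(d(k))^{-1/p},\qquad q_j(k)=\phi_j(k^{-1})\,n_j(r(k))^{-1/p'}.$$
Let $b$ be the row $(b_j)$ and $q$ the column $(q_j)$.

For $h\in G_x$ we have $\sum_j\int\phi_j(hg^{-1})\,d\lambda_x(g)=\chi(r(h))\le1$. So Hölder's inequality gives
$$|(b\eta)(h)|^p\le\sum_j\int\frac{\phi_j(hg^{-1})}{n_j(r(g))}\,|\eta_j(g)|^p\,d\lambda_x(g).$$
Integrating in $h$ and using $\int\phi_j(hg^{-1})\,d\lambda_x(h)=m_j(r(g))$, we get $\|b\|\le1$. The column $q$ is the transpose of the row constructed for $p'$, so $\|q\|\le1$.

The product $u=bq$ is
$$u(g)=\sum_j\int\frac{\phi_j(k)\phi_j(g^{-1}k)}{n_j(d(k))}\,d\lambda^{r(g)}(k).$$
It is nonnegative, satisfies $u^t=u$, and vanishes outside $\mathcal N\cap K_0K_0^{-1}$. Moreover,
$$\int u\,d\lambda^y=\sum_j\int\phi_j(k)\frac{m_j(d(k))}{m_j(d(k))+\delta}\,d\lambda^y(k).$$
Since $m_j(d(k))>0$ whenever $\phi_j(k)>0$, this increases to $\chi(y)$ as $\delta\downarrow0$. By Dini's theorem, it is at least $1-\varepsilon$ on $C$ for small $\delta$.

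Together with (4), this gives $|u*f-f|\le\varepsilon(1+\|f\|_\infty)$ for $f\in\mathcal F$. The difference vanishes outside $K_f\cup K_0K_0^{-1}K_f$, a compact set independent of $\varepsilon$. So $\|u*f-f\|_I=O(\varepsilon)$, and by transposition $\|f*u-f\|_I=O(\varepsilon)$. Finite block diagonal sums of copies of $b$ and of $q$ give the required net. ∎

The following proposition replaces the induction of primitive ideals used in [C].

**Proposition 4.** *Let the $U_i$ be as in Theorem A, and let $S,T\in\mathbb A$. Suppose that $\ker T\not\subset\ker S$ on a reflexive Banach $\mathbb A$-module $E$. Then there are $i$ and $S',T'\in\mathbb A_{U_i}$ such that:*

- *$\ker T'\not\subset\ker S'$ on $E$;*
- *$\ker T'\subset\ker S'$ on every Banach $\mathbb A$-module on which $\ker T\subset\ker S$.*

*Proof.* Choose $\xi'\in E$ with $T\xi'=0\ne S\xi'$. By Lemma 3 with $U=X$, we have $\mathbb AS\xi'\ne0$. A partition of unity on $X$ shows that the ideals $\mathbb I$ attached to the $U_i$ have dense sum in $\mathbb A$. So we can fix $U=U_i$ with $\mathbb IS\xi'\ne0$.

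*Step 1: move the vector into the closed span $E^0$ of $\mathbb IE$.* Let $\xi\in E^0$ be a weak cluster point of $u_\alpha\xi'$. Then $a\xi=a\xi'$ for all $a\in\mathbb I$, so $S\xi\ne0$. Since $u_\alpha\to1$ strongly on the submodule $E^0$,
$$T\xi=\lim u_\alpha T\xi=\lim u_\alpha T\xi'=0.$$

*Step 2: factor the vector, as in Cohen's factorization theorem.* Put $\xi_0=\xi$. Recursively choose pairs $(b_k,q_k)$ from Lemma 3 so that $\xi_k=\xi_{k-1}-b_kq_k\xi_{k-1}\in E^0$ has norm at most $4^{-k}$. The series
$$b=\sum_{k\ge1}2^{-k}b_kv_k'\in\mathbb P,\qquad \eta=\sum_{k\ge1}2^k(v_kq_k)\xi_{k-1}\in E$$
converge absolutely, and $b\eta=\sum_kb_kq_k\xi_{k-1}=\xi$.

*Step 3: move the equations into $\mathbb A_U$.* Both $Sb$ and $Tb$ lie in $\mathbb P\subset\mathbb I$. Choose pairs $(\tilde b_k,\tilde q_k)$ from Lemma 3 with $\tilde b_k\tilde q_kSb\to Sb$ and $\tilde b_k\tilde q_kTb\to Tb$. Put
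$$q=\sum_{k\ge1}2^{-k}v_k\tilde q_k\in\mathbb Q,\qquad S'=qSb,\qquad T'=qTb.$$
Then $S',T'\in\mathbb A_U$, and $2^k(\tilde b_kv_k')T'\to Tb$. Hence $\ker T'=\ker(Tb)$ on every Banach module, and likewise $\ker S'=\ker(Sb)$. This proves the second assertion. The first holds because $T'\eta=0\ne S'\eta$. ∎

*Proof of Theorem A.* If $G$ is $p$-Fredholm, so is each reduction, by Lemma 2. Conversely, suppose that (2) fails for $S,T$. By Lemma 1, the inclusion $\ker T\subset\ker S$ either

- fails on $E_{\rm ess}$ and holds on every $E_x$ with $x\in F$, or
- fails on some $E_x$ with $x\in F$ and holds on $E_{\rm ess}$.

Apply Proposition 4 to the module on which it fails. The resulting pair $S',T'\in\mathbb A_{U_i}$ violates (2). By Lemma 2, $G|_{U_i}$ is not $p$-Fredholm. ∎

## 4. Proof of Theorem B

**Part 2.** If $\pi_0(S)=0$, then $S\preceq_{\rm ess}0$. So $\pi_x(S)=0$ for all $x\in F$, and $S=0$.

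Let $\Theta=(1+a,w)$ and $T=v_1(a+a^2)+v_2wa\in\mathbb A$. On $E_\bullet$ we have $\ker T=\ker(\Theta a)$, and $a=-1$ on $\ker\Theta$. Hence $\Theta$ is injective on $E_\bullet$ if and only if $\ker T\subset\ker a$, that is, if and only if $a\preceq_\bullet T$.

Injectivity on $E_x$ means that $\Theta$ is bounded below on $H_x$. It remains to show that injectivity on $E_{\rm ess}$ means that $\Theta$ is upper semi-Fredholm on $H_0$.

If it is upper semi-Fredholm, then $\|\xi\|\le M\|\Theta\xi\|+\|R\xi\|$ with $R$ of finite rank, so it is injective on $E_{\rm ess}$. If it is not, reflexivity gives a weakly null sequence of unit vectors $\xi_n$ with $\Theta\xi_n\to0$. Since $1_K\pi_0(a)$ is compact, $1_K\xi_n\to0$ for each $K$. So $(K,n)\mapsto\xi_n$ defines a nonzero vector of $\ker\Theta$ in $E_{\rm ess}$.

**Part 3.** Apply Part 2, with $w=0$, to $a$ and to $a^t$.

**Part 1.** One implication follows from Parts 2 and 3. Conversely, let $G$ be Fredholm. Let $J$ be the closure of $C_c(G|_V)$ in $C_r^*(G)$, and let $B=C_r^*(G)/J$. Since $\pi_0$ is injective and maps $J$ onto the compact operators, $B$ embeds in the Calkin algebra and $B\otimes\mathcal K$ acts faithfully on $E_{\rm ess}$.

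Put $R_n=S(1+nT^*T)^{-1}$. On a Hilbert space,
$$S\preceq T\iff\|R_n\|\to0.$$
The forward implication follows from $\|T(1+nT^*T)^{-1}\|\le n^{-1/2}$, and the reverse from $S=R_n+nR_nT^*T$. So we must show that $R_n\to0$ in $B\otimes\mathcal K$ if and only if $\pi_x(R_n)\to0$ for each $x\in F$. "Only if" is clear, because these $\pi_x$ factor through $B$.

Suppose that $R_n\not\to0$ in $B\otimes\mathcal K$. Let $B_0\subset B$ be the separable $C^*$-algebra generated by the entries of the images of $S$ and $T$. The sequence $R_nR_n^*$ decreases. So $\psi\mapsto\lim_n\psi(R_nR_n^*)$ is affine and upper semicontinuous on the quasi-state space of $B_0\otimes\mathcal K$, and by compactness it is not identically zero. By Bauer's maximum principle it is positive at a pure state. Hence there is an irreducible representation $\tau$ of $B_0$ with $(\tau\otimes{\rm id})(R_n)\not\to0$.

It suffices to find $x\in F$ such that $\tau$ factors through $\pi_x|_{B_0}$. This is the passage from invertibility to exhaustiveness in [NP], and we include a proof.

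Let $\omega$ be a vector state of $\tau$, and let $L=\{l\in B_0:\omega(l^*l)=0\}$. Then $\ker\omega=L+L^*$ [Di, 2.9.1]. By Kadison transitivity, some $u\in B_0$ fixes the vector defining $\omega$. With $(l_j)$ dense in the unit ball of $L$, put
$$z=(1-u)^*(1-u)+\sum_j2^{-j}l_j^*l_j\in1+B_0.$$
Then $z\ge0$ and $\omega(z)=0$, so $z$ is not invertible. By spectral permanence and (C$_2$), $\pi_x(z)$ is not invertible for some $x\in F$.

Thus some state $\rho$ of the unitization of $B_0$ factors through $\pi_x$ and vanishes on $z$. By Cauchy–Schwarz, $\rho$ vanishes on $L+L^*$ and $\rho(u)=1$. So $\rho|_{B_0}=\omega$, and $\tau$ factors through $\pi_x|_{B_0}$. ∎

## 5. Proof of Theorem C

In §§5.1–5.2, $G$ is Hausdorff. We use the following version of Yu's property A near $F$.

> **(A)** For every compact $K\subset G$ and $\varepsilon>0$, there are a compact $L\subset G$ and an open $N_0\supset F$ with the following property. For each compact $D\subset N_0\cap r(K)\cap V$, there are a finite measure space $(\Omega,m)$ and a jointly measurable $\theta:D\times\Omega\to[0,\infty)$ such that, for $v,w\in D$:
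> - $\int\theta(v,t)\,dm(t)=1$;
> - $\int|\theta(v,t)-\theta(w,t)|\,dm(t)\le\varepsilon$ if $(v,w)\in K$;
> - $\theta(v,t)\theta(w,t)>0$ implies $(v,w)\in L$.

### 5.1. Estimates near closed invariant sets

For $S,T\in\mathbb A$ put $\Phi(\zeta)=\|S\zeta\|^p-\|T\zeta\|^p$. For $x\in X$ and closed invariant $Z\subset F$, define
$$\alpha_x(\Phi)=\sup_{\zeta\in H_x,\ \|\zeta\|\le1}\Phi(\zeta),\qquad
\beta_Z(\Phi)=\inf_{N\supset Z\text{ open}}\ \sup_{\xi\in1_NH_0,\ \|\xi\|\le1}\Phi(\xi).$$
These numbers are nonnegative. A supremum over the empty set is taken to be $0$.

**Lemma 5.**

*(a) The function $x\mapsto\alpha_x(\Phi)$ is lower semicontinuous and constant on orbits, and $\beta_Z(\Phi)\ge\sup_{x\in Z}\alpha_x(\Phi)$.*

*(b) If $Z$ is the intersection of a chain $(Z_j)$ of closed invariant subsets of $F$, then $\beta_Z(\Phi)=\inf_j\beta_{Z_j}(\Phi)$. In computing $\beta_F(\Phi)$, it suffices to use complements $N$ of compact subsets of $V$.*

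*(c) If (A) holds, then $\beta_Z(\Phi)=\sup_{x\in Z}\alpha_x(\Phi)$.*

Part (a) follows an idea of Khoshkam–Skandalis [KS]. The localization of vectors in (c) is of the kind used in [LS, SW].

*Proof.* Both $\alpha_x$ and $\beta_Z$ are continuous in $(S,T)$, uniformly in $x$ and $Z$. So we may assume that $S,T$ are $n\times n$ matrices with entries supported in a symmetric compact set $K$, and use $\mathbb C^n$-valued vectors. With $C=r(K)$, we have $\Phi(\xi)=\Phi(1_C\xi)$.

(a) For $\psi\in C_c(G)^n$, write $\psi_y=\psi|_{G_y}$. The function $y\mapsto\Phi(\psi_y)/\max(1,\|\psi_y\|^p)$ is continuous, and $\alpha_y(\Phi)$ is the supremum of these functions. This gives lower semicontinuity. Constancy on orbits is clear.

If $x\in Z\subset N$, every element of $C_c(G_x)^n$ extends to some $\psi\in C_c(r^{-1}N)^n$. Letting $y\in V$ tend to $x$ gives the inequality.

(b) If $N\supset Z$ is open, compactness of $C$ gives $Z_j\subset N\cup(X\setminus C)$ for some $j$. If $N\supset F$, then $C\setminus N$ is a compact subset of $V$. Both assertions now follow from $\Phi(\xi)=\Phi(1_C\xi)$.

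(c) We may assume $\beta=\beta_Z(\Phi)>0$. Fix $0<\delta<\beta/2$. Apply (A) to $K$ and a small $\varepsilon$, specified below, to get $L$ and $N_0$.

*Localization.* Let $N$ be open with $Z\subset N\subset N_0$. By invariance, the open set $N'=N\setminus d(K\setminus r^{-1}N)$ contains $Z$. Choose $\xi$ with $\|\xi\|\le1$ and $\Phi(\xi)>\beta-\delta$, vanishing outside a compact set $D_0\subset N'\cap C\cap V$. The set
$$D=D_0\cup r(K\cap d^{-1}D_0)\subset N\cap C\cap V$$
is compact and carries $\xi$, $S\xi$ and $T\xi$.

Take $\theta$ for $D$. Let $\vartheta_t=\theta(\cdot,t)^{1/p}$, extended by zero, and let $\xi_t=\vartheta_t\xi$. Then $\int\|\vartheta_t\eta\|^p\,dm=\|\eta\|^p$ for $\eta=\xi,S\xi,T\xi$. Also,
$$(S\xi_t-\vartheta_tS\xi)(v)=\int S(v,w)\big(\vartheta_t(w)-\vartheta_t(v)\big)\xi(w)\,d\mu(w).$$
Minkowski's inequality, the bound $|s_1^{1/p}-s_2^{1/p}|^p\le|s_1-s_2|$ and Schur's test give
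$$\Big(\int\|S\xi_t-\vartheta_tS\xi\|^p\,dm\Big)^{1/p}\le\varepsilon^{1/p}\sum_{j,k}\|S_{jk}\|_I .$$
The same holds for $T$. Thus, if $\varepsilon$ is small enough in terms of $\delta,p,S,T$ only,
$$\int\Phi(\xi_t)\,dm>\beta-2\delta\ge(\beta-2\delta)\int\|\xi_t\|^p\,dm.$$
So $\Phi(\xi_t)>(\beta-2\delta)\|\xi_t\|^p$ for some $t$.

Choose $y_N\in D$ with $\theta(y_N,t)>0$. Normalize $\xi_t$ and view it as a vector $\zeta_N\in H_{y_N}$. Then $y_N\in N\cap C$, the unit vector $\zeta_N$ is carried by $L$, and $\Phi(\zeta_N)>\beta-2\delta$.

*Passage to the limit.* Let $N$ shrink. Along a subnet, $y_N\to x\in Z$, and the uniformly bounded measures $\zeta_N\lambda_{y_N}$ on $L$ converge weak\* to a measure $\nu$. For $\psi\in C_c(G)^n$,
$$|\nu(\psi)|\le\lim\|\psi_{y_N}\|_{p'}=\|\psi_x\|_{p'}.$$
Hence $\nu=\zeta\lambda_x$ for some $\zeta\in H_x$ with $\|\zeta\|\le1$.

Let $f$ be an entry of $S$ or $T$. By Tietze's theorem there is $k\in C_c(G\times L)$ with $k(g,h)=f(gh^{-1})$ whenever $d(g)=d(h)$. The functions $k(g,\cdot)$ form a relatively compact subset of $C(L)$. Therefore
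$$\int k(\cdot,h)\zeta_N(h)\,d\lambda_{y_N}(h)\longrightarrow\int k(\cdot,h)\,d\nu(h)$$
uniformly on $G$. These functions are continuous and are supported in one compact set. The left side equals $f*\zeta_N$ on $G_{y_N}$, and the right side equals $f*\zeta$ on $G_x$. Continuity of the Haar system gives $\Phi(\zeta_N)\to\Phi(\zeta)$. Thus $\alpha_x(\Phi)\ge\beta-2\delta$. ∎

### 5.2. From pointwise to uniform estimates

The constants in (2) may depend on $x$. Removing this dependence is the "core issue" of [LS]. Here a Baire category argument does it.

**Proposition 6.** *If $G$ is Hausdorff and satisfies (A), then $G$ is $p$-Fredholm. If moreover $F\neq\emptyset$, then $\|\pi_0(a)\|_{\rm ess}=\max_{x\in F}\|\pi_x(a)\|$ for all $a\in\mathbb A$.*

*Proof.* Let $\Phi_n(\zeta)=\|S\zeta\|^p-n\|T\zeta\|^p$, and put
$$\sigma_x=\inf_n\alpha_x(\Phi_n),\qquad\sigma(Z)=\inf_n\beta_Z(\Phi_n).$$
Then $S\preceq_xT$ means $\sigma_x=0$. By Lemma 5(b), $S\preceq_{\rm ess}T$ means $\sigma(F)=0$. By Lemma 5(a), $\sigma_x\le\sigma(F)$ for $x\in F$. It therefore suffices to prove that if $c=\sigma(F)>0$, then $\sigma_x=c$ for some $x\in F$.

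By Lemma 5(b), $\sigma(\bigcap Z_j)=\inf_j\sigma(Z_j)$ for chains. So Zorn's lemma gives a minimal closed invariant $Z\subset F$ with $\sigma(Z)=c$. It is nonempty.

Suppose that $\sigma_x<c$ for all $x\in Z$. Then the closed invariant sets
$$Z_n=\{x\in Z:\alpha_x(\Phi_n)\le c-1/n\}$$
cover the locally compact Hausdorff space $Z$. By Baire's theorem, some $Z_n$ has nonempty interior $O$ in $Z$. The set $O$ is invariant, because saturations of open sets are open.

Now $\sigma(Z_n)<c$ by Lemma 5(c), and $\sigma(Z\setminus O)<c$ by minimality. Lemma 5(c) and the monotonicity of $(\Phi_n)$ give
$$\sigma(Z)=\max\{\sigma(Z_n),\sigma(Z\setminus O)\}<c,$$
a contradiction. The norm formula is the case $S=a$, $T=0$, combined with (3). ∎

### 5.3. The local models

We may assume $F\ne\emptyset$, since otherwise $G$ is a pair groupoid and (A) holds with $N_0=\emptyset$. The saturations of the neighbourhoods in Theorem C then cover $X$. By Theorems A and B and Proposition 6, it remains to verify (A) in cases (i) and (ii). We replace $G$ by $G|_U$ and fix $K$ and $\varepsilon$.

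**Case (i).** By amenability [ADR, Prop. 2.2.13], there is $0\le f\in C_c(G|_F)$ such that, for $g\in K\cap G|_F$,
$$\int f\,d\lambda^{r(g)}>\tfrac12,\qquad\int|f(g^{-1}h)-f(h)|\,d\lambda^{r(g)}(h)<\tfrac\varepsilon4.$$
Extend $f$ to a nonnegative element of $C_c(G)$. Both integrals are continuous in $g$. So the points of $K$ where either inequality fails form a compact set $K'$, and $N_0=X\setminus r(K')$ contains $F$. Now (A) holds with
$$\theta(v,t)=\frac{f(v,t)}{\int f\,d\lambda^v},\qquad L=({\rm supp}\,f)({\rm supp}\,f)^{-1},$$
where $\Omega=d({\rm supp}\,f\cap r^{-1}D)\subset V$ carries the measure $\mu$.

**Case (ii).** Let $\gamma:G\to\Gamma$ be the projection homomorphism, fix $o\in V$, and put $\kappa(v)=\gamma(v,o)$. Then $\gamma(v,w)=\kappa(v)\kappa(w)^{-1}$.

Let $\Gamma$ act amenably on a compact space $\Sigma$, and let $dt$ be left Haar measure. There is $0\le f\in C_c(\Gamma\times\Sigma)$ such that, for $s\in\Sigma$ and $h\in\gamma(K)$,
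$$\int f(t,s)\,dt=1,\qquad\int|f(ht,hs)-f(t,s)|\,dt\le\varepsilon.$$
Choose a compact $B\subset\Gamma$ with ${\rm supp}\,f\subset B\times\Sigma$, and fix $s_0\in\Sigma$. Then (A) holds with $N_0=X$, $\Omega=\kappa(D)^{-1}B$,
$$\theta(v,t)=f(\kappa(v)t,\kappa(v)s_0),\qquad L=\{g:\ r(g),d(g)\in r(K),\ \gamma(g)\in BB^{-1}\}.$$

### 5.4. Necessity of exactness

This argument is a variant of the constructions of ghost operators by Roe and Willett [RW]. Let $\Gamma$ be finitely generated and not exact. Consider its Cayley graph, of degree $k$, with edges $\{g,sg\}$ for generators $s$. This graph does not have property A [HR].

Elek [El, Theorem 1] proved that uniformly locally amenable graphs of bounded degree have property A. So our graph is not uniformly locally amenable. This gives $\varepsilon>0$ and nonempty finite subgraphs $Y_n$ such that every set $E$ of at most $n$ vertices of $Y_n$ has at least $\varepsilon|E|$ boundary edges in $Y_n$. After right translations, the $Y_n$ are disjoint.

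Let $\Delta$ be the graph Laplacian on each $Y_n$ and the identity on the rest of $\Gamma$. It has infinite-dimensional kernel on every $\ell^p(\Gamma)$. It is a finite sum of left translations with bounded coefficient functions. These coefficients and $c_0(\Gamma)$ generate a separable, unital, left-invariant $C^*$-algebra $C(X)$. For $G=\Gamma\ltimes X$ we have $V=\Gamma$ and $\Delta\in1+C_c(G)$.

Cheeger's inequality gives $c>0$, independent of $n$, such that $\langle\Delta\xi,\xi\rangle\ge c\|\xi\|_2^2$ whenever $\xi$ is supported on at most $n$ points outside $Y_1\cup\dots\cup Y_n$. For $x\in F$, the matrix $\pi_x(\Delta)$ is an entrywise limit of right translates of $\Delta$ along a net tending to infinity. Hence $c\le\pi_x(\Delta)\le2k$ on $\ell^2$.

The matrix $1-\pi_x(\Delta)/2k$ therefore has norm less than $1$ on $\ell^2$. It is symmetric, with nonnegative entries and row sums at most $1$, so it is contractive on $\ell^1$ and $\ell^\infty$. By Riesz–Thorin it has norm less than $1$ on $\ell^p$ for $1<p<\infty$. So every $\pi_x(\Delta)$, $x\in F$, is invertible, although $\Delta$ is not Fredholm. This completes the proof of Theorem C. ∎

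## 6. Proof of Theorem D

Let $G$ be Hausdorff and $A=A_1(G)$. For $f\in C_c(G)$, write $f_y=f|_{G_y}$. The formula for the $L^1$ norm of an operator with continuous kernel gives $\|\pi_x(f)\|=\sup_{y\in G\cdot x}\|f_y\|_1$.

By continuity, each $a\in A$ has fibres $a_y\in L^1(G_y)$. The function $y\mapsto\|a_y\|_1$ lies in $C_0(X)$, and
$$\|a\|=\sup_y\|a_y\|_1,\qquad\|a_y\|_1\le\|\pi_y(a)\|,\qquad(ab)_y=\pi_y(a)b_y.$$
Let $J$ be the closure of $C_c(G|_V)$. It is an ideal, $\pi_0(J)$ consists of compact operators, and $\pi_x(J)=0$ for $x\in F$. Multiplying by cut-offs $\varphi\circ d$, with $\varphi\in C_c(V)$, shows that
$${\rm dist}(a,J)=\sup_{x\in F}\|a_x\|_1. \tag{5}$$
For coarse groupoids, this reflects the absence of nontrivial ghosts on $\ell^1$ proved in [CD].

**Sufficiency.** Suppose that $1+\pi_x(a)$ is invertible for every $x\in F$. The set $C=\{x\in F:\|a_x\|_1\ge\frac12\}$ is compact. For $x\in C$, approximate $-(1+\pi_x(a))^{-1}a_x$ by the restriction of some $b^x\in C_c(G)$. We can then arrange that
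$$\|(a+b^x+ab^x)_y\|_1<\tfrac12$$
for $y=x$, and hence for $y$ in a neighbourhood of $x$.

Choose finitely many $0\le\varphi_j\in C_c(X)$, supported in such neighbourhoods of points $x_j$, with $\sum\varphi_j\le1$ and with equality on $C$. Put $b=\sum(\varphi_j\circ d)b^{x_j}$. By convexity, $\|(a+b+ab)_y\|_1\le\frac12$ for all $y\in F$.

By (5) and a Neumann series, $1+a$ has a right inverse $1+b'$ modulo $J$. For $x\in F$, the operator $1+\pi_x(b')$ must be the two-sided inverse of $1+\pi_x(a)$. By (5) again, $(1+b')(1+a)\in1+J$. So $1+\pi_0(a)$ is Fredholm.

**Necessity.** The transpose $a^t$ acts on $C_0(G_y)$ with norm at most $\|a\|$. Its adjoint extends $\pi_y(a)$ to the space $\mathcal M(G_y)$ of finite Radon measures, and maps $\mathcal M(G_y)$ into $L^1(G_y)$. These statements are immediate for $a\in C_c(G)$ and pass to norm limits.

Suppose that $1+a$ is Fredholm on $L^1(V)$. It induces the identity on $\mathcal M(V)/L^1(V)$, so it is Fredholm on $\mathcal M(V)$. Hence $1+a^t$ is Fredholm on $C_0(V)$.

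Choose a compact $K\subset V$ such that $\|1_K\eta\|\ge\frac12\|\eta\|$ for all $\eta$ in the two finite-dimensional kernels, in their respective norms. If $\xi$ vanishes on $K$, then $\|\xi\|\le3\|\xi-\eta\|$ for every such $\eta$. So $1+a$ on $L^1(V)$ and $1+a^t$ on $C_0(V)$ are bounded below on functions vanishing on $K$.

Let $x\in F$. Each function in $C_c(G_x)$ extends to one in $C_c(G\setminus r^{-1}K)$. The $L^1$ norms and supremum norms of elements of $C_c(G)$ on the fibres $G_y$ are continuous in $y$. Approximating $a$ by elements of $C_c(G)$ and letting $y\in V$ tend to $x$, we find that $1+a$ is bounded below on $L^1(G_x)$ and $1+a^t$ is bounded below on $C_0(G_x)$.

Thus $1+a$ is surjective on $\mathcal M(G_x)$. Since $a$ has range in $L^1(G_x)$, it is also surjective on $L^1(G_x)$. So $1+\pi_x(a)$ is invertible. ∎

## 7. Elliptic operators

**Corollary 7.** *Let $G$ be a Hausdorff Lie groupoid with compact unit space satisfying the hypothesis of Theorem C. Let $P=(P_x)$ be a right-invariant differential operator of order $m\ge1$ whose principal symbol is invertible off the zero section of the dual Lie algebroid. For $1<p<\infty$, the operator $P:W^{m,p}(V)\to L^p(V)$ is Fredholm if and only if $P_x:W^{m,p}(G_x)\to L^p(G_x)$ is invertible for every $x\in F$.*

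The Sobolev spaces are defined by a metric on the Lie algebroid, for which the fibres have bounded geometry. The corresponding $L^2$ statement for Fredholm groupoids is in [CNQ].

*Proof.* We use the following standard elliptic theory [NWX; Sh, Appendix 1]. There is a compactly supported parametrix $Q$ with $QP=1-R$ and $R\in C_c^\infty(G)$. On each fibre, $Q$ and $R$ map $L^p$ boundedly to $W^{m,p}$. The operator $P$ with domain $W^{m,p}$ is closed, and its adjoint is the formal transpose $P^t$ with domain $W^{m,p'}$.

Put $\Theta=(1-R,PR)$. If $(u_n)$ is bounded in $W^{m,p}$ and $Pu_n\to0$, then $u_n-Ru_n\to0$ in $W^{m,p}$, so $\Theta u_n\to0$. Conversely, if $(\xi_n)$ is bounded in $L^p$ and $\Theta\xi_n\to0$, then $u_n=R\xi_n$ is bounded in $W^{m,p}$ and $Pu_n\to0$.

Both passages preserve weak convergence to zero and failure of norm convergence to zero. So, on each fibre, $P$ is bounded below if and only if $\Theta$ is, and $P$ is upper semi-Fredholm if and only if $\Theta$ is. Since $R,PR\in C_c^\infty(G)$, Theorems B(2) and C apply to $\Theta$. The same argument for $P^t$ and $p'$, together with the closed range theorem, finishes the proof. ∎
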